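\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,indentfirst}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{Rough blow-up solutions to the critical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical generalized KdV equation $u_t+u_{xxx}+(u^5)_x=0$ has $L^2$ solutions which concentrate a soliton at the scale $(T-t)^{\nu}$, for each of the exponents $\nu\in(1/3,1/2)$ left open by Martel and Pilod. We also prove that near the soliton $\nu\geq(1+2s)/(3+4s)$ for data in $H^s(\R)$, $0\leq s<1/2$, and that this bound is optimal.
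\end{abstract}

\section{Introduction}

This paper is about the speed at which singularities form in the initial value problem (IVP)
\begin{equation}\label{KdV}
\left\{
\begin{array}{l}
u_t+u_{xxx}+(u^5)_x=0,\quad x\in\R,\ t>0,\\
u(0,x)=u_0(x),
\end{array}\right.
\end{equation}
where $u$ is real valued. The equation is known as the critical generalized KdV equation, because its scaling preserves the $L^2$ norm.

Kenig, Ponce and Vega \cite{KPV1} proved that \eqref{KdV} is locally well-posed in $L^2(\R)$ and that $H^s$ regularity persists. We say that a solution blows up at time $T<\infty$ if $[0,T)$ is its maximal interval of existence. The flow preserves $\|u\|_{L^2}$ and, for $H^1$ data, the energy
\[
E(u)=\frac12\|u_x\|_{L^2}^2-\frac16\|u\|_{L^6}^6 .
\]
Let $Q(x)=(3\sech^2 2x)^{1/4}$, so that $Q(x-t)$ is a solitary wave. By the sharp Gagliardo--Nirenberg inequality of Weinstein \cite{W1}, $H^1$ solutions with $\|u_0\|_{L^2}<\|Q\|_{L^2}$ are global. Merle \cite{Me} showed that blow-up, in finite or infinite time, occurs just above this threshold.

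Much work has been devoted to finding the exponents $\nu$ for which there is a solution with $\|u_x(t)\|_{L^2}\sim(T-t)^{-\nu}$. Scaling forces $\nu\geq1/3$ (see \cite{KPV2}), and Martel and Merle \cite{MM2} excluded $\nu=1/3$ for mass close to that of $Q$. Martel, Merle and Rapha\"el obtained $\nu=1$ for data with decay on the right \cite{MMR1}, and all $\nu>11/13$ for data with slowly decaying tails \cite{MMR3}. Manatova \cite{Man} lowered this to $\nu>1/2$. In these examples the soliton escapes to infinity. For $\nu<1/2$ it stops at a finite point, and such solutions were found by Martel and Pilod, first with $\nu=2/5$ \cite{MP1} and then with $3/7<\nu<1/2$ \cite{MP2}. They conjectured in \cite{MP1} that every exponent in $(1/3,1/2)$ occurs. As far as we know, no solution of any regularity with an exponent in $(1/3,3/7]$ other than $2/5$ has been constructed. For other aspects of the dynamics near the mass of $Q$ we refer to \cite{DG}, \cite{X1} and \cite{X2}.

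Our aim is to produce the missing exponents in the class of $L^2$ solutions, and to find the slowest rate allowed by a given regularity. Since $\|u_x\|_{L^2}$ may be infinite, we measure the rate by the width of the soliton. Put
\[
\Gamma_{\lambda,\sigma}f=\lambda^{-1/2}f\Big(\frac{\cdot-\sigma}{\lambda}\Big),\qquad
\TT_\alpha=\Big\{f\in L^2:\inf_{\lambda>0,\ \sigma\in\R}\|f-\Gamma_{\lambda,\sigma}Q\|_{L^2}<\alpha\Big\}.
\]
If $\alpha$ is small and $u(t)\in\TT_\alpha$, the infimum is attained at a unique pair $(\lambda(t),\sigma(t))$. For the solutions with power rates quoted above, $\|u_x(t)\|_{L^2}\sim1/\lambda(t)$. Define
\[
\nu(s)=\frac{1+2s}{3+4s},\qquad\text{so that}\quad \nu(0)=\frac13,\quad \nu\Big(\frac12\Big)=\frac25,\quad \nu(1)=\frac37,
\]
and recall that $H^s\subset B^s_{2,\infty}\subset H^{s'}$ for $s'<s$. We prove the following two results.

\begin{theo}\label{T1}
Let $0<s\leq1$, $s\neq1/2$, and let $\alpha>0$ be small. There is $u_0$ with $\|u_0-Q\|_{B^s_{2,\infty}}<\alpha$ such that the solution of \eqref{KdV} stays in $\TT_\alpha$, blows up at a finite time $T$, and satisfies
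\[
C^{-1}(T-t)^{\nu(s)}\leq\lambda(t)\leq C(T-t)^{\nu(s)},\qquad 0\leq t<T .
\]
Moreover, $\sigma(t)$ has a finite limit as $t\uparrow T$.
\end{theo}

\begin{theo}\label{T2}
There is $\alpha_0>0$ with the following property. Let $u$ be an $L^2$ solution of \eqref{KdV} which stays in $\TT_{\alpha_0}$ and blows up at a finite time $T$. Then $\lambda(t)=o((T-t)^{1/3})$. If $u_0\in B^s_{2,\infty}$ for some $0<s<1/2$, then
\begin{equation}\label{LB}
\lambda(t)\leq C(T-t)^{\nu(s)},\qquad 0\leq t<T,
\end{equation}
where $C$ depends on $s$ and $u_0$.
\end{theo}

Theorem \ref{T1} together with \cite{MP1} and \cite{MP2} shows that every $\nu\in(1/3,1/2)$ is the exponent of an $L^2$ solution. It also shows that \eqref{LB} is attained. It follows that, for $0\leq s\leq1$, the infimum of the exponents of $H^s$ solutions in $\TT_{\alpha_0}$ equals $\min\{\nu(s),2/5\}$.

\begin{rema}
The conjecture in \cite{MP1} was formulated for $H^1$ solutions. Near the mass of $Q$ and for $\nu<2/5$, rough data cannot be avoided. Indeed, an $H^1$ blow-up solution with mass close to that of $Q$ lies, up to sign, in $\TT_{\alpha_0}$ near the blow-up time (see \cite{Me}, \cite{MM2}), and $\|u_x\|_{L^2}\gtrsim1/\lambda$ there. So \eqref{LB} applies with every $s<1/2$. We do not decide whether the exponents in $(2/5,3/7]$ occur in $H^1$. Nor do we prove that $\lambda(t)/(T-t)^{\nu(s)}$ has a limit in Theorem \ref{T1}.
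\end{rema}

The mechanism is the interaction of the soliton with a tail, found in \cite{MMR3} and used in \cite{MP1}, \cite{MP2}. A soliton which crosses a small background $f$ formally obeys
\[
\frac{d\sigma}{dt}=\lambda^{-2},\qquad \frac{d\lambda^{1/2}}{d\sigma}=\frac{2f(\sigma)}{\int Q},
\]
and $f=-|x|^{s-1/2}$ leads to the exponent $\nu(s)$. In those papers the law is justified by energy--virial functionals, which are infinite for our solutions. We replace the energy by its linear part at the soliton, which is defined on $L^2$, and show that this quantity is almost conserved over one step of the local theory. To control the errors we write $u$ as the sum of a soliton, a small solution $w$, and a remainder in an exponentially weighted space. The weighted spaces are those of Pego and Weinstein \cite{PW}, and the splitting is an idea of Mizumachi (see \cite{MT}). A new difficulty is that the weight must follow the scale of the soliton. We deal with it by moving the far right part of the remainder into $w$ after each step.

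The paper is organized in four further sections. Section 2 fixes the notation and collects linear estimates. Section 3 treats the linearized flow. The almost conservation law is proved in Section 4, and it is iterated in Section 5 to obtain the two theorems.

\section{Notations and preliminaries}

We write $a\lesssim b$ or $a=O(b)$ when $|a|\leq Cb$, and $a\sim b$ when $a\lesssim b\lesssim a$. The scalar product and the norm of $L^2(\R)$ are $(\cdot,\cdot)$ and $\|\cdot\|_2$. We set $U(t)=e^{-t\partial_x^3}$ and
\[
\Lambda f=\tfrac12f+xf',\qquad Lf=-f''+f-5Q^4f,\qquad \vartheta(x)=\sech(x/4).
\]
The space $\HH$ is defined by the norm $\|f\|_{\HH}=\|e^{x/4}f\|_2$. On a time interval $J$ we use the norms
\[
\|z\|_Y=\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^5_xL^{10}_t}+\|z_x\|_{L^\infty_xL^2_t},\qquad
\|z\|_Z=\|z\|_Y+\|z\|_{L^2_tH^1_x}.
\]
By \cite{KPV1}, if $z_t+z_{xxx}=H_x+K$ on $J$ and $t_*\in J$, then
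\begin{equation}\label{KPV}
\|z\|_Y\lesssim\|z(t_*)\|_2+\|H\|_{L^1_xL^2_t}+\|K\|_{L^1_tL^2_x}.
\end{equation}
The $L^2$ theory rests on \eqref{KPV} and the inequality
\begin{equation}\label{HOL}
\|z_1\cdots z_5\|_{L^1_xL^2_t}\leq\prod_{i=1}^5\|z_i\|_{L^5_xL^{10}_t}.
\end{equation}

A universal number $\tau\geq1$ will be fixed in Proposition \ref{P31}, and implicit constants may depend on it. If $\|u_0-Q\|_2$ is small, then \eqref{KPV} and \eqref{HOL} show that $u$ exists on $[0,2\tau]$ and that
\begin{equation}\label{STAB}
\|u-Q(x-t)\|_{Y}\lesssim\|u_0-Q\|_2 .
\end{equation}
We need weighted forms of \eqref{KPV}. They combine it with the smoothing identity of Kato \cite{K}.

\begin{lemm}\label{L21}
Let $J=[0,t_1]$ with $t_1\leq2\tau$, let $H\in L^1_xL^2_t$, and let $z\in Y$ solve $z_t+z_{xxx}=H_x$ on $J$. For $\omega=\vartheta$ or $\omega=e^{x/4}$, and any $t_*\in J$,
\begin{equation}\label{LOC}
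\|\omega z\|_Z\lesssim\|\omega z(t_*)\|_2+\|\omega z\|_{L^2_tH^1_x}+\|\omega H\|_{L^1_xL^2_t}.
\end{equation}
Moreover,
\begin{equation}\label{WEI}
\|e^{x/4}z\|_Z\lesssim\|z(0)\|_{\HH}+\|e^{x/4}H\|_{L^1_xL^2_t}.
\end{equation}
The estimate \eqref{WEI} also holds for solutions $z\in Y$ of
\[
z_t+z_{xxx}+\big((5Q^4(x-t)+V)z\big)_x=H_x,
\]
provided that $V$ is small in $L^{5/4}_xL^{5/2}_t$.
\end{lemm}

\noindent\textbf{Proof.} Take a smooth partition of unity by integer translates $\chi_n$, supported in $(n-1,n+1)$, and let $\omega_n=\chi_n\omega$. Then
\[
(\partial_t+\partial_x^3)(\omega_nz)=(\omega_nH+3\omega_n'z_x)_x+\omega_n'''z-\omega_n'H .
\]
Write $\omega_n'H=(\tilde\chi_nG)_x-\tilde\chi_n'G$, where $G=\int_{-\infty}^x\omega_n'H$ and $\tilde\chi_n$ is a cutoff equal to $1$ on $(n-1,n+1)$. Since $\|G\|_{L^\infty_xL^2_t}\leq\|\omega_n'H\|_{L^1_xL^2_t}$, the estimate \eqref{KPV} bounds $\|\omega_nz\|_Y$ by the right side of \eqref{LOC} restricted to $|x-n|<1$. Summing the squares in $n$ gives \eqref{LOC}.

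By density, it suffices to prove \eqref{WEI} for smooth compactly supported $z(0)$ and $H$. In that case $e^{x/4}z(t)$ is a Schwartz function for $t\geq0$, and
\[
\frac{d}{dt}\int e^{x/2}z^2=-\frac32\int e^{x/2}z_x^2+\frac18\int e^{x/2}z^2-2\int H(e^{x/2}z)_x .
\]
Hence the square of the norm of $e^{x/4}z$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ is
\[
\lesssim\|z(0)\|_{\HH}^2+\|e^{x/4}H\|_{L^1_xL^2_t}\|e^{x/4}z\|_Z ,
\]
and \eqref{WEI} follows from \eqref{LOC}. For the last assertion, split $J$ into a bounded number of intervals on which $5Q^4(x-t)+V$ is small in $L^{5/4}_xL^{5/2}_t$. On each of them the Picard iteration converges both in $Y$ and in the weighted norm.\fim

For $0<s\leq1$ and $g\in L^2$ let
\[
\Delta_h^2g=g(\cdot+h)+g(\cdot-h)-2g,\qquad |g|_s=\sup_{h\neq0}|h|^{-s}\|\Delta_h^2g\|_2 .
\]
Then $\|g\|_2+|g|_s$ is a norm on $B^s_{2,\infty}$, $|g|_s\lesssim\|g\|_{H^1}$, and $|\Gamma_{\lambda,\sigma}g|_s=\lambda^{-s}|g|_s$. Fix an even $\rho\in C_c^\infty(-\frac12,\frac12)$ with integral $1$, and put $\rho_\ell=\ell^{-1}\rho(\cdot/\ell)$. The Littlewood--Paley piece of $g$ at frequency $N$ is $O(N^{1/2-s}|g|_s)$ in $L^\infty$. Therefore, with constants depending on $s$,
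\begin{align}
\|\partial_x^k\rho_\ell*g\|_{L^\infty}&\lesssim\ell^{s-k-1/2}|g|_s&&\text{if }k+\tfrac12>s,\label{BER}\\
|g(x)-g(x')|&\lesssim|x-x'|^{s-1/2}|g|_s&&\text{if }s>\tfrac12.\label{HLD}
\end{align}

We shall use functions which jump at finitely many times $t_0<\dots<t_n$. If
\[
z(t)=\sum_{t_k\leq t}U(t-t_k)g_k+\partial_x\int_{t_0}^tU(t-t')H(t')\,dt',
\]
we set $\|z\|_X=\sum_k\|g_k\|_2+\|H\|_{L^1_xL^2_t}$. By \eqref{KPV}, $\|z\|_Y\lesssim\|z\|_X$.

\begin{lemm}\label{L22}
Suppose that $G=\sum_{k=0}^n\|g_k\|_2$ is small. Let $w$ start from $w(t_0)=g_0$, jump by $g_k$ at $t_k$, and solve the equation in \eqref{KdV} at all other times. Then $w$ exists for all $t\geq t_0$ and $\|w\|_X\leq2G$. If $\sum_k|g_k|_s\leq A$, then for all $\ell,h>0$
\begin{equation}\label{HIGH}
\|w-\rho_\ell*w\|_X\lesssim A\ell^s,\qquad \|\Delta_h^2(w^5)\|_{L^1_xL^2_t}\lesssim G^4Ah^s .
\end{equation}
\end{lemm}

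\noindent\textbf{Proof.} The first claim follows by contraction from \eqref{KPV} and \eqref{HOL}. Let $w_\pm=w(t,x\pm h)$. Since $\|g(\cdot+h)-g\|_2^2=-(\Delta_h^2g,g)$, the same estimates give $\|w_\pm-w\|_X\lesssim(GAh^s)^{1/2}$. Next,
\[
\Delta_h^2(w^5)=5w^4\Delta_h^2w+\sum_\pm O\big((|w|+|w_\pm|)^3|w_\pm-w|^2\big),
\]
so that $\|\Delta_h^2(w^5)\|_{L^1_xL^2_t}\lesssim G^4(\|\Delta_h^2w\|_X+Ah^s)$. It follows that $\|\Delta_h^2w\|_X\leq2Ah^s$. This proves \eqref{HIGH}, because $w-\rho_\ell*w=-\frac12\int\rho_\ell(h)\Delta_h^2w\,dh$.\fim

Finally, we recall the standard modulation. For $u(t)$ in a small tube, write
\[
u(t)=\Gamma_{\lambda(t),\sigma(t)}(Q+\eta(t)),\qquad m(t)=(\eta(t),Q).
\]
The parameters are characterized by the smallness of $\eta$ and the conditions $(\eta,\Lambda Q)=(\eta,Q')=0$. They depend continuously on $u(t)\in L^2$. By the implicit function theorem, if $\|v\|_2$ is small, the parameters of $Q+v$ satisfy
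\begin{equation}\label{MOD}
|\log\lambda|+|\sigma|\lesssim|(v,\Lambda Q)|+|(v,Q')| .
\end{equation}

\section{The linearized flow}

Let $\LL=\partial_xL$ and $c_0=\frac14\int Q$. Recall that $LQ'=0$, $L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$. Proposition 2.2 of \cite{MMR1} provides a smooth function $P$ with
\[
\LL P=\Lambda Q,\quad P(-\infty)=2c_0,\quad P(+\infty)=0,\quad (P,Q')=0,\quad (P,Q)=c_0^2 .
\]
Let $\tilde P$ be the even decaying solution of $L\tilde P=5Q^4$, so that $L(1+\tilde P)=1$. The functions $P'$, $\tilde P$ and their derivatives are $O(e^{-3|x|/4})$. We add multiples of $\Lambda Q$ to $1+\tilde P$ and to $P$ to obtain functions $P_0$ and $P_1$ orthogonal to $\Lambda Q$ and $Q'$. Then
\begin{equation}\label{PP}
\LL P_0\in\R Q',\qquad \LL P_1\in\Lambda Q+\R Q',\qquad (P_0,Q)=c_0,\qquad (P_1,Q)=c_0^2 .
\end{equation}
For the third relation we used $(P_0,Q)=-\frac12(LP_0,\Lambda Q)=-\frac12\int\Lambda Q$.

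Let $F=pP_0+bP_1$. By \eqref{PP}, $(\LL F,F)=0$. Integrating by parts, we find
\begin{equation}\label{FLUX}
10(Q^3Q',F^2)=\tfrac12\big(F(+\infty)^2-F(-\infty)^2\big)=-2b\,(c_0p+c_0^2b)=-2b\,(F,Q).
\end{equation}

Put $\NN=\operatorname{span}\{Q',\Lambda Q,P_1\}\subset\HH$. This space is invariant under $\LL$. Distances to $\NN$ are always taken in $\HH$. The next result adapts the decay estimate of \cite{PW} to the critical power.

\begin{prop}\label{P31}
The operator $\LL$ generates a strongly continuous semigroup on $\HH$, and there is $\tau\geq1$ such that
\[
\dist(e^{t\LL}f,\NN)\leq\tfrac18\|f\|_{\HH}\qquad\text{for all }t\geq\tau,\ f\in\HH .
\]
\end{prop}

\noindent\textbf{Proof.} We use two known facts. First, $(Lf,f)\geq0$ if $f\in H^1$ and $(f,Q)=0$ (Weinstein \cite{W2}). Second, a solution $v\in C(\R,H^1)$ of $v_t=\LL v$ with $|v(t,x)|\leq Ce^{-c|x|}$ for all $t\in\R$ is a constant multiple of $Q'$. This is the linear Liouville theorem of Martel and Merle, see \cite[Proposition 1]{MM3} and \cite{MM1}.

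After conjugation by $e^{x/4}$, the operator $\LL_0=\partial_x-\partial_x^3$ is a Fourier multiplier whose symbol has real part $-\frac{15}{64}-\frac34\xi^2$. Thus $e^{t\LL_0}$ has norm $e^{-15t/64}$, and $e^{t\LL_0}\partial_xQ^4$ is compact for $t>0$, with norm $O(t^{-1/2})$. By Duhamel's formula, $e^{t\LL}$ exists and $e^{t\LL}-e^{t\LL_0}$ is compact. Consequently the spectrum of $\LL$ in the closed right half-plane consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complementary spectral subspace (see \cite[Section V.3]{EN}). It remains to show that the only such eigenvalue is $0$, with generalized eigenspace $\NN$.

Let $\LL\phi=\zeta\phi$, with $\phi\in\HH$ and $\operatorname{Re}\zeta\geq0$. At $\pm\infty$ this ordinary differential equation is an exponentially small perturbation of one with characteristic equation $k-k^3=\zeta$. If $-1<\operatorname{Re}k<0$, then $\operatorname{Re}(k-k^3)<0$. By continuity from $\zeta=0$, one root has $\operatorname{Re}k\leq-1$ and the other two have $\operatorname{Re}k\geq0$. A root $i\xi$ with $\xi$ real occurs only if $\zeta=i(\xi+\xi^3)$, and it is then unique and simple. So $\phi$ decays exponentially at $+\infty$. At $-\infty$ it equals $ce^{i\xi x}$ up to exponentially decaying terms, where $c=0$ if $\operatorname{Re}\zeta>0$. The same holds for its derivatives. Multiplying the equation by $L\bar\phi$ gives
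\begin{equation}\label{EIG}
\tfrac12\big(|L\phi|^2\big)'=\operatorname{Re}\Big[\zeta\Big(-(\phi\bar\phi')'+|\phi'|^2+(1-5Q^4)|\phi|^2\Big)\Big].
\end{equation}

\textbf{Case $A$:} $\operatorname{Re}\zeta>0$. Integrating \eqref{EIG} yields $\int\bar\phi L\phi=0$. Also $\zeta\int\phi Q=-\int\phi LQ'=0$. By the first fact, $\phi$ minimizes the quadratic form of $L$ on $Q^\perp$, so $L\phi$ is a multiple of $Q$. Then $\zeta\phi$ is a multiple of $Q'$, whence $\LL\phi=0$ and $\phi=0$.

\textbf{Case $B$:} $\zeta=i(\xi+\xi^3)\neq0$. By \eqref{EIG}, the function $\frac12|L\phi|^2-(\xi+\xi^3)\operatorname{Im}(\phi\bar\phi')$ is constant. Comparing its limits at $\pm\infty$ we get $|c|^2\big(\frac12(1+\xi^2)^2+\xi^2+\xi^4\big)=0$. So $\phi$ decays exponentially on both sides. The second fact, applied to $\operatorname{Re}(e^{\zeta t}\phi)$, gives $\phi=0$.

\textbf{Case $C$:} $\zeta=0$. The solutions decaying at $+\infty$ form a line, so $\ker\LL$ is spanned by $Q'$. If $\psi\in\HH$ and $\LL\psi\in\NN$, then $(\LL\psi,Q)=0$. Since $(P_1,Q)\neq0$, this forces $\LL\psi\in\operatorname{span}\{Q',\Lambda Q\}=\LL\NN$, and hence $\psi\in\NN$. Thus $\NN$ is the generalized kernel.\fim

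\section{Almost conservation law}

For $H^1$ solutions, $E(u)=-m/\lambda^2$ up to terms of higher order in $\eta$. In this section we estimate the change of $m/\lambda^2$, and of the other parameters, over a time of order $\lambda^3$.

Consider a solution $u$ at a time $t_j$. We denote by $\lambda_j,\sigma_j,\eta_j,m_j$ the values of $\lambda,\sigma,\eta,m$ at that time, and put $\Gamma_j=\Gamma_{\lambda_j,\sigma_j}$. We are also given a small function $w(t_j)\in L^2$, the background, and a real number $p_j$, which we are free to choose as an approximation of $\Gamma_j^{-1}w$ near the origin. Define $b_j$ and $N_j$ by
\[
m_j=c_0p_j+c_0^2b_j,\qquad N_j=\dist\big(\eta_j-\Gamma_j^{-1}w(t_j)-p_j(P_0-1),\ \NN\big).
\]
The $j$-th step is an interval $[t_j,t_{j+1}]$ with $t_{j+1}=t_j+\tau_j\lambda_j^3$ and $\tau\leq\tau_j\leq2\tau$. On $[t_j,t_{j+1})$ the background solves the equation in \eqref{KdV}, and at $t_{j+1}$ it jumps by a function $g_{j+1}$. For any function $z$ let
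\[
\|z\|_{(j)}=\big\|\vartheta(x)\,\lambda_j^{1/2}z(t_j+\lambda_j^3t,\sigma_j+\lambda_jx)\big\|_{Z},
\]
the norm being taken over $0\leq t<\tau_j$. Clearly
\begin{equation}\label{LIP}
\|z\|_{(j)}\lesssim\sup_{t_j\leq t<t_{j+1}}\big(\lambda_j^{1/2}|z(t,\sigma_j)|+\lambda_j^{3/2}\|z_x(t)\|_{L^\infty}\big).
\end{equation}
Given a small $\delta>0$, we set
\begin{gather*}
\Phi_j=\|w-\lambda_j^{-1/2}p_j\|_{(j)},\qquad \epsilon_j=\log(\lambda_j/\lambda_{j+1}),\\
\mu_j=|m_j|+|p_j|+N_j+\Phi_j,\qquad r_j=\delta(|m_j|+|p_j|)+N_j+\Phi_j .
\end{gather*}

\begin{prop}\label{P41}
Let $\delta>0$ be small enough, and assume that
\begin{equation}\label{HYP}
u(t_j)\in\TT_\delta,\qquad N_j\leq\delta,\qquad \|w(t_j)\|_2+|p_j|\leq\delta^2 .
\end{equation}
Then $\tau_j$ and $g_{j+1}$ can be chosen so that $u$ exists on $[t_j,t_{j+1}]$, $\Phi_j\lesssim\delta^2$, $\mu_j\lesssim\delta$, and the following hold, with constants independent of $\delta$.
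\begin{itemize}
\item[$(i)$] For $t=t_j+t'\lambda_j^3$ with $0\leq t'\leq\tau_j$,
\begin{gather*}
\log\frac{\lambda(t)}{\lambda_j}=-t'b_j+O(r_j),\qquad \frac{\sigma(t)-\sigma_j}{\lambda_j}=t'+O(\mu_j),\\
\|\eta(t)\|_2\lesssim\|\eta_j\|_2,\qquad \|\Gamma_j^{-1}(u-w)(t)\|_{\HH}\lesssim1 .
\end{gather*}
\item[$(ii)$] For $\theta=0,1,2$,
\[
\frac{m_{j+1}}{\lambda_{j+1}^\theta}=\frac{m_j-(2-\theta)\tau_jb_jm_j+O(r_j\mu_j)}{\lambda_j^\theta}.
\]
\item[$(iii)$] For any choice of $p_{j+1}$,
\[
N_{j+1}\leq\tfrac12N_j+C\big(\Phi_j+\delta|m_j|+\delta|p_j|+|p_{j+1}-p_j|\big).
\]
In particular $N_{j+1}\leq\delta$ if $|p_{j+1}|\leq\delta^2$.
\item[$(iv)$] If $\epsilon_j\leq0$, then $g_{j+1}=0$. If $\epsilon_j>0$, then $\|\Gamma_j^{-1}g_{j+1}\|_{H^1}\lesssim e^{-1/(8\epsilon_j)}$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof.} By the symmetries we may take $t_j=0$, $\lambda_j=1$ and $\sigma_j=0$. We drop the index $j$ from $b,p,N,\Phi,\mu,r$. Whatever $\tau_j$ is, $\|\vartheta w\|_Z\lesssim\|w\|_Y\lesssim\delta^2$. This gives $\Phi\lesssim\delta^2$ and $\mu\lesssim\delta$. We shall often use that $\mu^2\lesssim\delta\mu\leq r\leq\mu$.

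\textbf{Step 1: The remainder.} Let $z=u-Q(x-t)-w$. By the definition of $N$,
\[
z(0)=p(P_0-1)+\phi_0+\psi_0,\qquad \phi_0\in\NN,\quad \|\psi_0\|_{\HH}=N .
\]
Thus $\eta_j=pP_0+\phi_0+\psi_0+(w(0)-p)$. Taking the scalar products with $Q'$, $\Lambda Q$ and $Q$, we obtain $\|\phi_0-bP_1\|_{\HH}\lesssim N+\Phi$. In particular $\|z(0)\|_{\HH}\lesssim\mu$. With $Q$ evaluated at $x-t$, the equation for $z$ is
\[
z_t+z_{xxx}+\big((5Q^4+V)z\big)_x=-(5pQ^4+H)_x ,
\]
where
\[
H=5Q^4(w-p)+10Q^3w^2+10Q^2w^3+5Qw^4
\]
and $V$ is a quartic form in $Q,w,z$, each term of which contains $w$ or $z$. By \eqref{STAB}, $\|V\|_{L^{5/4}_xL^{5/2}_t}\lesssim\delta$. Since $e^{x/4}Q(x-t)\lesssim\vartheta^2$, the inequality \eqref{HOL} gives $\|e^{x/4}H\|_{L^1_xL^2_t}\lesssim\Phi+\delta|p|$. Lemma \ref{L21} now yields
\begin{equation}\label{ZB}
\|e^{x/4}z\|_Z\lesssim\mu .
\end{equation}
We first use this on $[0,2\tau]$, to choose $\tau_j\in[\tau,2\tau]$ with $\|e^{x/4}z(\tau_j)\|_{H^1}\lesssim\delta$. From now on all norms refer to $[0,\tau_j]$, and $z(\tau_j)$ is the value before the jump.

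Regard $z$ as a function of $y=x-t$. Note that $\LL(P_0-1)-(5Q^4)'\in\R Q'$. Applying Lemma \ref{L21} to the part of $z$ generated by the source $Vz+H$, we get, for a universal constant $c$,
\begin{equation}\label{DUH}
z(t)=p(P_0-1)+cptQ'+e^{t\LL}(\phi_0+\psi_0)+O_{\HH}(\Phi+\delta\mu).
\end{equation}

\textbf{Step 2: The parameters.} Put $v(t,y)=u(t,y+t)-Q(y)$. By \eqref{ZB}, $\vartheta v$ is $O(\mu)$ in $L^\infty_tL^2_y\cap L^2_tH^1_y$. So \eqref{MOD} gives $|\log\lambda(t)|+|\sigma(t)-t|\lesssim\mu$. Since $e^{t\LL}P_1\in P_1+t\Lambda Q+\R Q'$, it follows from \eqref{DUH} that
\[
\big\|\vartheta\big(v(t)-pP_0-bP_1-tb\Lambda Q-q(t)Q'\big)\big\|_2\lesssim r
\]
for some $q(t)=O(\mu)$. Now $\eta=\Gamma_{\lambda,\sigma-t}^{-1}(Q+v)-Q$. Let $\tilde\vartheta=\sech(y/3)$, which decays faster than $\vartheta$ and so absorbs the change of scale. Then $\tilde\vartheta\eta$ is $O(\mu)$ in $L^\infty_tL^2_y\cap L^2_tH^1_y$, and
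\[
\eta=pP_0+bP_1+(\log\lambda+tb)\Lambda Q+(\sigma-t+q)Q'+\tilde\eta,\qquad \|\tilde\vartheta\tilde\eta\|_2\lesssim r .
\]
The functions $\eta$, $P_0$, $P_1$ are orthogonal to $\Lambda Q$ and $Q'$, so both coefficients in parentheses are $O(r)$. With \eqref{STAB} and \eqref{ZB}, this proves $(i)$ before the jump. It also shows that
\begin{equation}\label{ETA}
\|\tilde\vartheta(\eta-pP_0-bP_1)\|_2\lesssim r .
\end{equation}

\textbf{Step 3: The increment of $m$.} Since $u^5\in L^1_{t,x}$, the pairings of $u(t)$ with Schwartz functions are absolutely continuous, and so are $\lambda$, $\sigma$ and $m$. Differentiate $m=(u,\Gamma_{\lambda,\sigma}Q)-\|Q\|_2^2$. The terms containing $\lambda_t$ and $\sigma_t$ vanish by the orthogonality conditions. Using $LQ'=0$ and $(\eta,Q')=0$, we find
\[
\lambda^3m_t=\big((Q+\eta)''+(Q+\eta)^5,Q'\big)=\big(10Q^3\eta^2+10Q^2\eta^3+5Q\eta^4+\eta^5,Q'\big).
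\]
As $|Q'|\lesssim\tilde\vartheta^3$, the last three terms are bounded by a multiple of
\[
\|\tilde\vartheta\eta\|_{L^\infty}\|\tilde\vartheta\eta\|_2^2+\|\eta\|_2^2\|\tilde\vartheta\eta\|_{L^\infty}^3 .
\]
By the inequality $\|F\|_{L^\infty}^2\lesssim\|F\|_2\|F\|_{H^1}$, their time integral is $O(\mu^3)$. By \eqref{ETA} and \eqref{FLUX}, the first term equals $-2bm_j+O(r\mu)$. This is $(ii)$ for $\theta=0$. The other two cases follow from $(\lambda_j/\lambda_{j+1})^\theta=1+\theta\tau_jb+O(r)$.

\textbf{Step 4: The change of weight.} By \eqref{DUH} and Proposition \ref{P31},
\[
z(\tau_j)=p(P_0-1)+\phi+\psi,\qquad \phi\in\NN,\qquad \|\psi\|_{\HH}\leq\tfrac18N+C(\Phi+\delta\mu).
\]
Here $\|\phi\|_{\HH}\lesssim\mu$ and $\|e^{y/4}\psi\|_{H^1}\lesssim\delta$. Let $\Gamma=\Gamma_{\lambda_{j+1},\sigma_{j+1}-\tau_j}$, and let $g$ be the jump written in the variable $y$. Then
\[
\eta_{j+1}-\Gamma_{j+1}^{-1}w(t_{j+1})=\big[\Gamma^{-1}(Q+p(P_0-1)+\phi)-Q\big]+\Gamma^{-1}(\psi-g).
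\]
By Taylor's formula, the bracket is within $O(\mu^2)$ of $p(P_0-1)+\NN$ in $\HH$. For the other term,
\[
\|\Gamma^{-1}(\psi-g)\|_{\HH}=(1+O(\mu))\,\big\|\exp(e^{\epsilon_j}y/4)\,(\psi-g)\big\|_2 .
\]

If $\epsilon_j>0$, we take $g=\chi(\epsilon_jy)\psi$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Then $(iv)$ holds, and $\|g\|_{\HH}\lesssim\delta$, so $(i)$ remains true after the jump. The function $\psi-g$ is supported in $y\leq1/\epsilon_j$, where the new weight is at most $\frac32e^{y/4}$.

If $\epsilon_j\leq0$, we take $g=0$. The new weight is at most $\frac32e^{y/4}$ for $y\geq-1/|\epsilon_j|$. Since $\psi=z(\tau_j)-p(P_0-1)-\phi$ is bounded in $L^2+L^\infty$, the region $y<-1/|\epsilon_j|$ contributes $O(e^{-1/(5|\epsilon_j|)})=O(\mu^2)$.

In both cases $N_{j+1}\leq2\|\psi\|_{\HH}+C\mu^2+C|p_{j+1}-p|$, which gives $(iii)$.\fim

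To iterate the proposition we must sum the quantities $\Phi_j$. The next lemma expresses the fact that dispersive waves cross the soliton only once.

\begin{lemm}\label{L41}
Suppose that the steps $0,\dots,n$ are given by Proposition \ref{P41} and that $\sum_{j<n}\mu_j^2\leq1$. If $z\in X$ has its jumps at $t_0,\dots,t_n$, then
\[
\sum_{j\leq n}\|z\|_{(j)}^2\lesssim\|z\|_X^2 .
\]
\end{lemm}

\noindent\textbf{Proof.} Let $H$ be the source in the representation of $z$, and let $H_j$ be its $L^1_xL^2_t$ norm over the $j$-th step. By Minkowski's inequality, $\sum H_j^2\leq\|z\|_X^2$. Let $\Psi(x)=\int_{-\infty}^x\vartheta^2$, so that $\Psi'''\leq\frac14\Psi'$. In the rescaled variables of the $j$-th step, with $\Psi$ evaluated at $x-t$, put
\[
M_j(t)=\int\Psi z^2,\qquad D_j^2=\int_0^{\tau_j}\!\!\int\Psi'(z^2+z_x^2).
\]
By \eqref{LOC}, averaged over $t_*$, we have $\|z\|_{(j)}\lesssim D_j+H_j$. The identity
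\[
M_j'=-\int\Psi'(3z_x^2+z^2)+\int\Psi'''z^2-2\int H(\Psi z)_x
\]
and the bound $\|\Psi'z\|_{L^\infty_xL^2_t}\lesssim D_j$ give
\[
\tfrac12D_j^2\leq M_j(0)-M_j(\tau_j-)+CH_j^2+C\int_{t_j}^{t_{j+1}}\!\!\int|H||z_x| .
\]
The last integral is scale invariant, and its sum over $j$ is at most $\|H\|_{L^1_xL^2_t}\|z_x\|_{L^\infty_xL^2_t}\lesssim\|z\|_X^2$. At time $t_{j+1}$, the weights of two consecutive steps differ by $O(\mu_j\vartheta)$, by Proposition \ref{P41}$(i)$. Hence, if $\tilde g_{j+1}$ is the jump of $z$,
\[
|M_{j+1}(0)-M_j(\tau_j-)|\lesssim\|z\|_X\big(\mu_j\|z\|_{(j)}+\|\tilde g_{j+1}\|_2\big).
\]
Summing, we see that $\Sigma=\sum_{j\leq n}\|z\|_{(j)}^2$ satisfies $\Sigma\lesssim\|z\|_X^2+\|z\|_X\Sigma^{1/2}$.\fim

\section{Blow-up theory}

We begin with the bound on the rate, for which we take $p_j=0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.} Fix a small universal $\delta$ and put $\alpha_0=\delta^3$. Let $t_0=0$, $w(0)=g_0=u_0-\Gamma_0Q$ and $p_j=0$ for all $j$. Thus $N_0=0$ and $b_j=m_j/c_0^2$.

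\textbf{Step 1: The iteration.} Consider any steps for which \eqref{HYP} holds. Since $|m_{j+1}-m_j|\lesssim\delta\mu_j$, part $(iii)$ of Proposition \ref{P41} shows that, for a large universal $C_1$, the numbers $\tilde N_j=(N_j-C_1\delta|m_j|)_+$ satisfy
\begin{equation}\label{NT}
\tilde N_{j+1}\leq\tfrac23\tilde N_j+C\Phi_j,\qquad \tilde N_0=0 .
\end{equation}
Put $\varphi_j=\tilde N_j+\Phi_j$. Then $r_j\lesssim\varphi_j+\delta|m_j|$ and $\mu_j\lesssim\varphi_j+|m_j|$. Parts $(i)$ and $(ii)$ give, for some $c>0$,
\begin{align}
m_{j+1}&\leq m_j-cm_j^2+C\varphi_j^2,\label{M0}\\
m_{j+1}/\lambda_{j+1}&\leq(m_j+C\varphi_j^2)/\lambda_j,\label{M1}\\
\epsilon_j&\leq C\big((m_j)_++\varphi_j\big).\label{M2}
\end{align}

We claim that for every $n$ the steps $j<n$ can be performed, with
\[
\sum_{k\leq n}\|g_k\|_2\leq2\alpha_0,\qquad \sum_{j<n}\mu_j^2\leq1 .
\]
This is clear for $n=0$. If it holds for $n$, then Lemma \ref{L22} gives \eqref{HYP} at $t_n$, so the $n$-th step can be performed. Lemma \ref{L41} and \eqref{NT} give $\sum_{j\leq n}\varphi_j^2\lesssim\alpha_0^2$. Summing \eqref{M0} and using $|m_j|\lesssim\alpha_0$, we obtain
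\begin{equation}\label{SUM}
\sum_{j\leq n}\mu_j^2\lesssim\alpha_0 .
\end{equation}
By $(iv)$, $\sum_{j\leq n}\|g_{j+1}\|_2\lesssim\sum_{j\leq n}\mu_j^4\lesssim\alpha_0^2$. This proves the claim.

All the $t_j$ are smaller than $T$, so $\sum\lambda_j^3<\infty$. Since $\lambda$ is continuous and positive on $[0,T)$, it follows that $t_j\to T$. By \eqref{SUM}, $\lambda_{j+1}/\lambda_j\to1$, and therefore
\[
\lambda_j^{-3}(T-t_j)\geq\sum_{i\geq j}(\lambda_i/\lambda_j)^3\longrightarrow\infty .
\]
As $\lambda(t)\sim\lambda_j$ on $[t_{j-1},t_j]$, this proves the first assertion.

\textbf{Step 2: An upper bound for $m$.} Let $u_0\in B^s_{2,\infty}$ with $0<s<1/2$. Constants may now depend on $s$. Fix $n$ and set
\[
A=A_n=\lambda_0^{-s}+\sum_{k\leq n}|g_k|_s,\qquad \gamma=\frac{2s}{1+2s},\qquad \Theta(\lambda)=(A\lambda^s)^{\frac2{1+2s}} .
\]
Thus $\Theta(\lambda)$ is a constant times $\lambda^\gamma$, and $\Theta(\lambda_0)\geq1$.

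Let $I\subset[0,n]$ be a block of $S$ consecutive indices on which $\lambda/4\leq\lambda_j\leq4\lambda$. Take $\ell=\lambda S$. We estimate $w-\rho_\ell*w$ by Lemma \ref{L41} and \eqref{HIGH}, and $\rho_\ell*w$ by \eqref{LIP} and \eqref{BER}. This gives
\[
\sum_{j\in I}\Phi_j^2\lesssim A^2\ell^{2s}+S\lambda A^2\ell^{2s-1}\lesssim A^2(\lambda S)^{2s}.
\]
In particular $\Phi_j\lesssim A\lambda_j^s$. Since $\lambda_{j+1}/\lambda_j$ is close to $1$, \eqref{NT} gives $\tilde N_j\lesssim A\lambda_j^s$. Using \eqref{NT} once more,
\begin{equation}\label{WIN}
\sum_{j\in I}\varphi_j^2\lesssim A^2(\lambda S)^{2s}=\Theta(\lambda)\,\big(S\Theta(\lambda)\big)^{2s}.
\end{equation}

We claim that, for a large $K$ depending only on $s$,
\begin{equation}\label{BAR}
m_j\leq K\Theta(\lambda_j),\qquad j\leq n .
\end{equation}
Suppose that $k$ is the first index at which this fails, and write $\Theta=\Theta(\lambda_k)$. Since $m_k\leq1$, we have $\Theta<1/K$, and hence $\lambda_0>2\lambda_k$. Let $i<k$ be the largest index such that $\lambda_i\notin[\lambda_k/2,2\lambda_k]$ or $k-i\geq1/\Theta$. By \eqref{WIN}, $\sum_{i\leq j<k}\varphi_j^2\lesssim\Theta$. There are three possibilities.

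\textbf{Case $A$:} $\lambda_i>2\lambda_k$. By \eqref{M1},
\[
m_k\leq\frac{\lambda_k}{\lambda_i}K\Theta(\lambda_i)+C\Theta\leq(2^{\gamma-1}K+C)\Theta .
\]

\textbf{Case $B$:} $\lambda_i<\lambda_k/2$. By \eqref{M0},
\[
m_k\leq K\Theta(\lambda_i)+C\Theta\leq(2^{-\gamma}K+C)\Theta .
\]

\textbf{Case $C$:} $k-i\geq1/\Theta$. By \eqref{M0}, $m_j\geq m_k-C\Theta\geq K\Theta/2$ for $i\leq j<k$. Summing \eqref{M0} again,
\[
m_k\leq K\Theta(\lambda_i)-\tfrac c4K^2\Theta+C\Theta\leq\big(2K-\tfrac c4K^2+C\big)\Theta .
\]

For large $K$, each case contradicts $m_k>K\Theta$. This proves \eqref{BAR}.

\textbf{Step 3: Conclusion.} Since $2/(1+2s)\geq1$, we have $\min\{1,\Theta(\lambda)\}\leq A\lambda^s$. So \eqref{M2}, \eqref{WIN} and \eqref{BAR} give $(\epsilon_n)_+\lesssim A_n\lambda_n^s$. By $(iv)$,
\[
|g_{n+1}|_s\lesssim\lambda_n^{-s}(\epsilon_n)_+^3\lesssim A_n\mu_n^2 .
\]
Thus $A_{n+1}\leq(1+C\mu_n^2)A_n$, and the sequence $A_n$ is bounded by \eqref{SUM}. Hence \eqref{WIN} and \eqref{BAR} hold for all indices, with $A=\sup_nA_n$.

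Given $i$, let $k>i$ be the first index with $\lambda_k\leq\lambda_i/2$, and let $i'$ be the last index in $[i,k)$ with $\lambda_{i'}\geq\lambda_i$. Put $S=k-i'$. We sum \eqref{M2} over $[i',k)$ and use the Cauchy--Schwarz inequality to get
\[
\log2\lesssim S\Theta(\lambda_i)+\big(S\Theta(\lambda_i)\big)^{\frac12+s}.
\]
So $S\gtrsim1/\Theta(\lambda_i)$, and $T-t_i\gtrsim S\lambda_i^3\geq c(A)\lambda_i^{3-\gamma}$. Since $3-\gamma=1/\nu(s)$, this is \eqref{LB}.\fim

We turn to the construction. The background will focus into a power singularity at $t=0$, $x=0$, and the soliton will be aimed at that point.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.} Let $\kappa>0$ be small and put $\delta=\kappa^{s/4}$. Constants may depend on $s$ but not on $\kappa$. Fix $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and set, for $0<d\leq2$,
\[
f(x)=-\kappa|x|^{s-1/2}\chi_0(x),\qquad h(d)=-\frac1{2c_0}\int_{-d}^0f=\frac{\kappa\,d^{s+1/2}}{(2s+1)c_0}.
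\]
Note that $\|f\|_2+|f|_s\lesssim\kappa$. When $u(t)$ is in the tube and $d(t)=-\sigma(t)>0$, we define $\xi_i(t)=y_i(t)/\omega_i(d(t))$, where
\begin{align*}
y_1&=\lambda^{1/2}-h(d),&\omega_1(d)&=h(d)/2,\\
y_2&=t,&\omega_2(d)&=\kappa^2d^{3+2s},\\
y_3&=\big(\rho_d*(u(t)-f)\big)(0),&\omega_3(d)&=\kappa^2d^{s-1/2}.
\end{align*}
The data depend on parameters $a_1,a_2,a_3\in[-1,1]$. If $s<1/2$, we set $a_3=0$ and ignore $\xi_3$ throughout. Put
\[
\sigma_0=-1,\qquad \lambda_0^{1/2}=\Big(1+\frac{a_1}2\Big)h(1),\qquad t_0=\kappa^2a_2,\qquad F=f+\kappa^2a_3\chi_0,
\]
and
\[
w(t_0)=g_0=U(t_0)F,\qquad u(t_0)=\Gamma_0(Q+\zeta_0)+w(t_0).
\]
Here $-\zeta_0$ is the orthogonal projection of $\Gamma_0^{-1}w(t_0)$ on the span of $Q,\Lambda Q,Q'$. Thus $u(t_0)$ has parameters $(\lambda_0,\sigma_0)$, $m_0=0$ and $\|\eta_0\|_2\lesssim\kappa$. Also $\xi_i(t_0)=a_i$ for $i=1,2$. The computation leading to \eqref{Y3} below gives $\xi_3(t_0)=a_3+O(\kappa)$.

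Let $[t_0,T^*)$ be the largest interval on which $u$ exists, $u(t)\in\TT_\delta$, $d(t)>0$ and $\max_i|\xi_i(t)|<3/2$. We apply Proposition \ref{P41} with
\[
p_j=\lambda_j^{1/2}f(\sigma_j),
\]
as long as $t_j<T^*$. Let $d_j=d(t_j)$, and let $I_k$ be the set of these steps with $2^{-k-1}<d_j\leq2^{-k}$. Write $D=2^{-k}$ and $\beta_k=\kappa^2D^{2s}$. By the definition of $T^*$ and part $(i)$, throughout a step $j\in I_k$ we have
\begin{equation}\label{SIZE}
d\sim D,\qquad \lambda\sim d_j-d_{j+1}\sim\beta_kD,\qquad |p_j|\sim\beta_k,\qquad |t|\lesssim\kappa^2D^{3+2s}.
\end{equation}
In particular $I_k$ has $O(1/\beta_k)$ elements.

\textbf{Step 1: The background.} We argue by induction on $n$. Assume that $t_n<T^*$, that the steps $j<n$ have been performed, and that
\begin{equation}\label{IND}
|m_j|\leq|p_j|\quad(j\leq n),\qquad \sum_{j\in I_k,\ j<n}\mu_j^2\leq\kappa\,2^{-2sk}\quad(k\geq0).
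\end{equation}
This is true for $n=0$. By $(iv)$,
\begin{equation}\label{JUMP}
\sum_{j\in I_k,\ j<n}\|g_{j+1}\|_{H^1}\lesssim\beta_k^{-2}D^{-1}\exp(-c\kappa^{-1/2}D^{-s})\lesssim\kappa^5D .
\end{equation}
So $\|w\|_X\lesssim\kappa$. Since $N_0\lesssim\kappa$, the hypothesis \eqref{HYP} holds at $t_n$, and the $n$-th step can be performed. Below, all sums are restricted to $j\leq n$, and all times lie in $[t_0,t_{n+1})$.

Let $R(t)=w(t)-U(t)F$. By Lemma \ref{L22} and \eqref{JUMP},
\begin{equation}\label{RB}
\|R(t)\|_2+|R(t)|_s\lesssim\kappa^5 .
\end{equation}
Let $t$ belong to a step $j\in I_k$. By \eqref{BER} and \eqref{SIZE}, for every $\ell>0$,
\begin{equation}\label{FREE}
\|\rho_\ell*(U(t)F-F)\|_{L^\infty}\lesssim|t|\,\kappa\,\ell^{s-7/2}\lesssim\kappa^3D^3\ell^{s-7/2}.
\end{equation}

Suppose for the moment that $s>1/2$. By $(i)$, the $L^2$ norm of $u-w$ on $x>-d/2$ is $O(e^{-c/\beta_k})$. With \eqref{FREE}, \eqref{RB} and \eqref{HLD}, this gives
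\begin{equation}\label{Y3}
y_3(t)=\kappa^2a_3+R(t,0)+O(\kappa^3D^{s-1/2}).
\end{equation}
Between the jumps, $R_t=-R_{xxx}-(w^5)_x$. Therefore, for $t'\geq t$,
\[
|(\rho_D*R)(t',0)-(\rho_D*R)(t,0)|\lesssim\kappa^5\big(|t'-t|D^{-7/2}+|t'-t|^{1/2}D^{-2}+D\big).
\]
Here we used \eqref{RB}, the bound $\|w^5\|_{L^1_xL^2_t}\lesssim\kappa^5$, and \eqref{JUMP}. The right side is $O(\kappa^5D^{s-1/2})$ by \eqref{SIZE}. Using \eqref{HLD} and \eqref{Y3} again, we conclude that
\begin{equation}\label{NR3}
|y_3(t')-y_3(t)|\lesssim\kappa^3D^{s-1/2},\qquad t'\geq t .
\end{equation}

Now take $\ell=\kappa^{1/4}D$. We claim that, for both ranges of $s$,
\begin{equation}\label{LOW}
|(\rho_\ell*w)(t,\sigma_j)-f(\sigma_j)|\lesssim\delta\kappa D^{s-1/2}.
\end{equation}
Indeed, \eqref{FREE} and the smoothness of $f$ near $\sigma_j$ reduce this to the same bound for $\kappa^2a_3+(\rho_\ell*R)(t,\sigma_j)$. If $s<1/2$, then $a_3=0$ and we use \eqref{BER} and \eqref{RB}. If $s>1/2$, this quantity equals $y_3(t_j)+O(\kappa^3D^{s-1/2})$ by \eqref{HLD}, \eqref{Y3} and \eqref{NR3}, and $|\xi_3(t_j)|<3/2$.

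By \eqref{LIP}, \eqref{LOW} and \eqref{BER}, $\|\rho_\ell*w-f(\sigma_j)\|_{(j)}\lesssim\delta\beta_k$. By Lemma \ref{L41} and \eqref{HIGH}, $\sum_j\|w-\rho_\ell*w\|_{(j)}^2\lesssim\kappa^2\ell^{2s}=\delta^2\beta_k$. Hence
\begin{equation}\label{PHI}
\sum_{j\in I_k}\Phi_j^2\lesssim\delta^2\beta_k .
\end{equation}

\textbf{Step 2: The soliton.} We have $|p_{j+1}-p_j|\lesssim\delta|p_j|$, so $(iii)$ and \eqref{IND} give
\[
N_{j+1}\leq\tfrac12N_j+C(\Phi_j+\delta|p_j|).
\]
The definition of $\zeta_0$ gives $N_0\lesssim|p_0|+\Phi_0$. With \eqref{PHI}, we deduce first that $N_j\lesssim\delta|p_j|^{1/2}$, and then that $\sum_{I_k}N_j^2\lesssim\delta^2\beta_k$. Consequently
\begin{equation}\label{ERR}
\sum_{j\in I_k}\mu_j^2\lesssim\beta_k,\qquad \sum_{j\in I_k}r_j^2\lesssim\delta^2\beta_k,\qquad \sum_{j\in I_k}r_j\lesssim\delta .
\end{equation}
We now use the almost conservation law, that is, $(ii)$ with $\theta=2$. If $n\in I_{k_0}$, then
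\[
\frac{|m_{n+1}|}{\lambda_{n+1}^2}\lesssim\sum_{j\leq n}\frac{r_j\mu_j}{\lambda_j^2}\lesssim\sum_{k\leq k_0}\frac{\delta\beta_k}{(\beta_k2^{-k})^2}\lesssim\frac{\delta\,|p_{n+1}|}{\lambda_{n+1}^2}.
\]
This and \eqref{ERR} prove \eqref{IND} for $n+1$. So every step which starts before $T^*$ can be performed, and the above estimates hold on $[t_0,T^*)$. Moreover $\|u\|_2^2=\|Q\|_2^2+2m+\|\eta\|_2^2$ is constant and $|m_j|\lesssim\kappa^2$. With $(i)$, this gives
\begin{equation}\label{TUBE}
\|\eta(t)\|_2\lesssim\kappa\qquad\text{on all these steps.}
\end{equation}

Since $|m_j|\lesssim\delta|p_j|$, we have $b_j=-p_j/c_0+O(r_j)$. By $(i)$, both $\lambda_{j+1}^{1/2}-\lambda_j^{1/2}$ and $h(d_{j+1})-h(d_j)$ are equal to
\[
\frac{\tau_j\lambda_jf(\sigma_j)}{2c_0}+O(\lambda_j^{1/2}r_j).
\]
The same computation applies to a part of a step. So $y_1$ varies by $O(\lambda_j^{1/2}r_j)$ during the $j$-th step, and we sum these variations by \eqref{ERR}. The steps in $I_k$ last a total time $O(\kappa^4D^{3+4s})$, which controls the variation of $y_2$. Together with \eqref{NR3}, we obtain for each $i$
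\begin{equation}\label{NR}
|y_i(t')-y_i(t)|\lesssim\delta\,\omega_i(d(t)),\qquad t_0\leq t\leq t'<T^* .
\end{equation}

\textbf{Step 3: Choice of the parameters.} Let $\mathcal C$ be the cube of parameters (a square if $s<1/2$), and put
\[
\mathcal U_i^\pm=\{a\in\mathcal C:\ \pm\xi_i(t)>1/2\text{ for some }t\in[t_0,T^*)\}.
\]
These sets are open in $\mathcal C$, by the continuity of the flow in $L^2$. The set $\mathcal U_i^\pm$ contains the face $a_i=\pm1$. By \eqref{NR}, $y_i$ keeps its sign after any time at which $|\xi_i|>1/2$. So $\mathcal U_i^+$ and $\mathcal U_i^-$ are disjoint. By the Poincar\'e--Miranda theorem, the functions
\[
a\longmapsto\dist(a,\mathcal C\setminus\mathcal U_i^+)-\dist(a,\mathcal C\setminus\mathcal U_i^-)
\]
have a common zero. This point belongs to none of the sets $\mathcal U_i^\pm$, so the corresponding solution satisfies $\max_i|\xi_i|\leq1/2$ on $[t_0,T^*)$.

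For this solution, $T^*$ cannot belong to any of the steps. Otherwise \eqref{SIZE}, \eqref{TUBE} and continuity would show that the conditions defining $T^*$ hold slightly beyond it. So there are infinitely many steps. Each $I_k$ is finite, hence $d_j\to0$, and by \eqref{SIZE} also $t_j\to0$ and $\lambda_j\to0$. Thus $u$ blows up at $t=0$, and $\sigma(t)\to0$. Finally,
\[
|t_j|=\sum_{i\geq j}\tau_i\lambda_i^3\sim\sum_{i\geq j}\lambda_i^2(d_i-d_{i+1})\sim\kappa^4d_j^{3+4s},\qquad \lambda_j\sim\kappa^2d_j^{1+2s}.
\]
Therefore $\lambda(t)$ is comparable to $|t|^{\nu(s)}$, with constants depending on $\kappa$.

It remains to translate and rescale so that $t_0=0$, $\sigma_0=0$ and $\lambda_0=1$. The initial datum becomes $Q+\eta_0$. Since $\lambda_0\leq1$, we have $\|\eta_0\|_2+|\eta_0|_s\lesssim\kappa$. In view of \eqref{TUBE}, the theorem follows by taking $\kappa$ small in terms of $\alpha$.\fim

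\end{document}
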